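# Beating the adaptive multi-armed bandit: two short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dani and Hayes proved that their Accounts algorithm has regret $O(\sqrt{TK\ln K})$ against adaptive adversaries, with an explicit tail bound. We give a short, self-contained proof for the same algorithm and parameters, with the same threshold and exponent and a smaller prefactor. Its only probabilistic step is Markov's inequality for a hyperbolic cosine. If the algorithm may be changed, the simplest proof we know of such a guarantee is Neu's analysis of Exp3-IX. For that version of the theorem we give a proof consisting of a single one-round calculation, with constants at least as good as Neu's.

## 1. The theorem, earlier proofs, and what is new

### The game

There are $K\ge2$ arms and $T\ge1$ rounds. In each round the gambler computes a distribution $p$ on the arms from his past observations. The adversary chooses costs $c\in[0,1]^K$ as an arbitrary, possibly randomized, function of the past. The gambler then draws an arm $M\sim p$, and pays and observes only $c_M$.

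Let $L$ be the gambler's cumulative cost and $L_j$ the cumulative cost of arm $j$. The *regret* is the final value of
$$R=\max_j\,(L-L_j).$$

When we discuss a single round, a prime marks a value after that round. We write $\mathbf E_M$ for the expectation over the draw $M\sim p$, conditional on the past and on the current cost vector $c$.

### The Accounts algorithm

Put
$$\eta=\sqrt{\frac{\ln K}{KT}},\qquad \theta=\sqrt{KT\ln K},\qquad g(x)=\max\Big\{\eta,\ \frac1{K(1+x/\theta)^{3/2}}\Big\}.$$
Then $g$ is nonincreasing and $\theta=\eta KT=(\ln K)/\eta$.

The algorithm of Dani and Hayes [5] keeps two numbers $C_i$ and $A_i$ for each arm, both initially $0$. In each round it draws $M$ from
$$p_i=e^{-\eta C_i}/W,\qquad W=\sum_k e^{-\eta C_k},$$
and computes $d=c_M/p_M$.

- If $p_M\ge g(A_M)$, it adds $d$ to $C_M$. We call this a *weight round*.
- Otherwise it adds $d$ to $A_M$. We call this an *account round*.

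Their main theorem [5, Theorem 1.1] states that for every adaptive adversary and every $\alpha>1$,
$$\Pr\big(R\ge(\alpha+7)\theta\big)\le1000K\sqrt\alpha\,\exp\Big(-\frac{\sqrt\alpha\,\ln K}{8}\Big),\qquad\text{and}\qquad \mathbf ER=O(\theta).\tag{DH}$$

### Earlier proofs

For Accounts itself, the only proof we know is the original. It splits the regret into a martingale and a sum of conditional expectations, and applies McDiarmid's Freedman-type inequality to each part. The first application also needs a stopping argument and a covering of the bad event by rectangles, one for each range of the final account value.

Stronger tails are known for other algorithms. Exp3.P, of Auer, Cesa-Bianchi, Freund and Schapire [2], has regret $O(\sqrt{KT\ln(KT/\delta)})$ with probability $1-\delta$ when tuned to $\delta$. See [1, 4] for refinements, including tunings independent of $\delta$.

The simplest analysis we know is Neu's [10], for the Exp3-IX algorithm of Kocák, Neu, Valko and Munos [7]. It is also the approach of the textbook [8, Chapter 12]. It shows that for every $\delta\in(0,1)$, with probability at least $1-\delta$,
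$$R\le2\sqrt{2KT\ln K}+\Big(\sqrt{2KT/\ln K}+1\Big)\ln(2/\delta).\tag{N}$$
These analyses rely on deliberately biased estimates and do not cover Accounts.

Bacchiocchi, Cesari and Colomboni [3] recently showed that the order $\sqrt{KT\ln K}$, including the logarithm, is necessary for high-probability bounds against adaptive adversaries.

### What is new

Our main contribution is a short proof of the following theorem, which contains (DH) exactly as stated.

**Theorem 1.** *For Accounts, against every adaptive adversary and for every $\alpha>1$,*
$$\Pr\big(R\ge(\alpha+7)\theta\big)\le 2K\exp\Big(-\frac{\sqrt\alpha\,\ln K}{8}\Big).$$
*Consequently $\mathbf ER=O(\sqrt{KT\ln K})$.*

One may also read (DH) as the claim that *some* algorithm has this guarantee. The proof to compare with is then Neu's, and the next theorem has a shorter one.

**Theorem 2.** *Fix any $\eta>0$. Start with weights $w_i=1$. In each round, draw $M$ from $p_i=w_i/\sum_kw_k$ and divide $w_M$ by $1+\eta c_M/p_M$. Against every adaptive adversary,*
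$$\mathbf E\,e^{\eta R}\le K^2e^{\eta^2KT}.$$

The two proofs are independent of each other, and neither uses a cited result. The update in Theorem 2 is not new. It is exponential weights with a logarithmic cost estimate that Neu mentions in his concluding discussion [10], and a variant for rewards appears in [1]. What is new there, to our knowledge, is the analysis.

## 2. Proof of Theorem 1

If $\alpha<64$, the claimed bound exceeds $1$. If $\alpha\theta>T$, the event is empty because $R\le T$. So assume
$$\alpha\ge64,\qquad \alpha\theta\le T.\tag{1}$$
In particular $\eta K=\theta/T\le1$, so $g(0)=1/K$.

### Step 1. The barrier

At all times and for every arm $j$,
$$p_j\ge g(A_j)/e.\tag{2}$$
This is true initially. In a round that changes $C_j$, we have $p_j\ge g(A_j)\ge\eta$, the account $A_j$ is unchanged, and $W$ does not grow. Hence $p_j'\ge p_je^{-\eta c_j/p_j}\ge g(A_j')/e$. In any other round, $p_j$ does not decrease and $g(A_j)$ does not increase.

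### Step 2. The gambler's cost

On every run and for every arm $j$, the final values satisfy
$$L\le C_j+7\theta+\eta\sum_i(C_i+A_i).\tag{3}$$

In a weight round, use $e^{-y}\le1-y+y^2$ for $y\ge0$, together with $p_Md=c_M\le1$:
$$\frac{W'}W=1-p_M(1-e^{-\eta d})\le1-\eta c_M+\eta^2d.$$
Taking logarithms gives $c_M\le\eta^{-1}\ln(W/W')+\eta d$. Now $W$ starts at $K$, changes only in weight rounds, and ends at a value at least $e^{-\eta C_j}$. So the weight rounds cost at most $\theta+C_j+\eta\sum_iC_i$ in total.

In an account round for arm $i$, (2) gives $d\le e/\eta=e\theta/\ln K\le4\theta$. Since $A_i'=A_i+d$ and $g$ is nonincreasing,
$$c_i=p_id\le g(A_i)\,d\le\int_{A_i}^{A_i'}g(x)\,dx+4\theta\,\big(g(A_i)-g(A_i')\big).$$
The right side telescopes, and $\int_0^ag\le\eta a+2\theta/K$ for every $a\ge0$. So the account rounds for arm $i$ cost at most $\eta A_i+6\theta/K$ in total. Summing over $i$ and adding the weight rounds proves (3).

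### Step 3. The estimation error

Let $z=\frac18\sqrt\alpha\,\ln K$. For each arm $j$, follow the two quantities
$$D_j=C_j+A_j-L_j,\qquad \lambda_j=\sqrt{\frac{z\,g(A_j)}{2T}}.$$
As the barrier falls, the error $D_j$ may become noisier, and the rate $\lambda_j$ falls to compensate. The key observation is that **lowering $\lambda$ cannot increase $\cosh(\lambda D)$, whatever the sign of $D$.**

In either kind of round, $D_j$ changes by $\xi=c_j\big(\mathbf 1\{M=j\}/p_j-1\big)$, and
$$\mathbf E_M\xi=0,\qquad \mathbf E_M\xi^2\le1/p_j,\qquad|\xi|\le1/p_j.$$
By (1), $z=\frac18\sqrt\alpha\,\eta\theta\le\eta T/8\le g(A_j)T/8$. Therefore $\lambda_j\le g(A_j)/4\le p_j$ by (2), and so $|\lambda_j\xi|\le1$.

The power series of the exponential gives $e^y\le1+y+(e-2)y^2$ for $|y|\le1$. Using (2) and $e(e-2)<2$, we obtain
$$\mathbf E_M\,e^{\pm\lambda_j\xi}\le1+(e-2)\frac{\lambda_j^2}{p_j}\le1+\frac{e(e-2)z}{2T}\le e^{z/T}.$$
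Since $\lambda_j'\le\lambda_j$ for every outcome of the draw,
$$\mathbf E_M\cosh(\lambda_j'D_j')\le\mathbf E_M\cosh(\lambda_jD_j+\lambda_j\xi)\le e^{z/T}\cosh(\lambda_jD_j).$$
Initially $D_j=0$, so after $T$ rounds $\mathbf E\cosh(\lambda_jD_j)\le e^z$. By Markov's inequality, the final values satisfy
$$\Pr(\lambda_jD_j\ge2z)\le\frac{e^z}{\cosh 2z}\le2e^{-z}.\tag{4}$$

### Step 4. Conclusion

By (4), with probability at least $1-2Ke^{-z}$, every arm $i$ satisfies
$$D_i<\frac{2z}{\lambda_i}=\sqrt{\frac{8Tz}{g(A_i)}}\le(\alpha\theta)^{1/4}(\theta+A_i)^{3/4}\le\frac{27}{32}\alpha\theta+\frac{\theta+A_i}2.$$
The middle inequality uses the definition of $g$ and the identity $8TKz=\sqrt\alpha\,\theta^2$. The last is the AM–GM inequality for $\frac{27}8\alpha\theta$ and three copies of $\frac23(\theta+A_i)$.

For $\alpha\ge64$ we have $\frac{27}{32}\alpha+\frac12\le\alpha-4$. Substituting the definition of $D_i$ and using (1), we get
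$$C_i+\tfrac12A_i<L_i+(\alpha-4)\theta\le2T\qquad\text{for every }i.$$
This controls both random terms in (3): it gives $C_j<L_j+(\alpha-4)\theta$ and $\eta\sum_i(C_i+A_i)\le4\eta KT=4\theta$. Thus $L<L_j+(\alpha+7)\theta$ for every $j$, which proves the tail bound.

For $\alpha\ge64$, the tail bound $2K^{1-\sqrt\alpha/8}$ is at most $2^{2-\sqrt\alpha/8}$. Integrating,
$$\mathbf ER\le\theta\Big(71+\int_{64}^\infty2^{2-\sqrt\alpha/8}\,d\alpha\Big)=O(\theta).\qquad\blacksquare$$

## 3. Proof of Theorem 2

Fix an arm $j$ and follow the quantity
$$Z_j=e^{\eta(L-L_j)}/p_j,$$
which starts at $K$.

In one round, write $q=p_M$ and $x=\eta c_M\in[0,\eta]$. The weight of arm $M$ is multiplied by $q/(q+x)$, so the total weight is multiplied by $(q+x-qx)/(q+x)$. Since $(1+x)(q+x-qx)=q+x+(1-q)x^2$,
$$(1+x)\frac{p_j}{p_j'}=\frac{q+x+(1-q)x^2}{q+x\,\mathbf 1\{M\ne j\}}\le1+\frac{x\,\mathbf 1\{M=j\}+(1-q)\eta^2}{q}.$$
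Averaged over $M\sim p$, the right side equals $1+\eta c_j+(K-1)\eta^2$. Also $e^x\le e^{\eta^2}(1+x)$, because $\ln(1+x)\ge x-x^2$. Hence
$$\mathbf E_M\frac{Z_j'}{Z_j}\le e^{\eta^2-\eta c_j}\big(1+\eta c_j+(K-1)\eta^2\big)\le e^{K\eta^2}.$$
After $T$ rounds, therefore, $\mathbf EZ_j\le Ke^{\eta^2KT}$. Finally, $e^{\eta R}\le\sum_jZ_j$ because every $p_j\le1$. $\blacksquare$

**Consequences.** With the Dani–Hayes rate $\eta=\sqrt{\ln K/(KT)}$, Theorem 2 reads $\mathbf Ee^{\eta R}\le K^3$. Markov's and Jensen's inequalities give
$$\Pr\big(R\ge(\alpha+3)\theta\big)\le K^{-\alpha}\quad\text{for all }\alpha>0,\qquad \mathbf ER\le3\theta.$$
These bounds are stronger than those in (DH).

With Neu's rate $\eta=\sqrt{2\ln K/(KT)}$, Markov's inequality shows that for every $\delta\in(0,1)$, with probability at least $1-\delta$,
$$R\le2\sqrt{2KT\ln K}+\sqrt{KT/(2\ln K)}\;\ln(1/\delta).$$
This implies the bound in (N).

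## 4. What has been removed, and what is borrowed

**Compared with Dani and Hayes.** Their proof uses five propositions and four lemmas, in addition to McDiarmid's inequality and a stopped version of it. Two changes account for most of the saving.

1. Monotonicity of $\cosh(\lambda D)$ in $\lambda$ lets the rate follow the random barrier. This removes the Freedman-type inequality, the stopping argument, the covering by rectangles and the summation over that covering.
2. Inequality (3) holds on every run, and Step 4 uses only half of each account to absorb the estimation error. The other half bounds the account itself. This removes their second martingale argument.

We keep two of their ideas and prove them above. These are the barrier invariant (2), a form of their Proposition 6.3, and the comparison of account costs with $\int g$. The weight-round estimate is the standard exponential-weights calculation, as in [2]. The hyperbolic cosine is a classical tool for martingales (see Pinelis [11]), and Delattre and Gaïffas [6] use it in a related way for self-normalized martingales.

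**Compared with Neu.** His proof starts from the regret inequality for exponential weights on estimated costs. It then computes the bias of the estimates and bounds their second-order term. It proves a concentration lemma, applies it to each arm and again to the sum over all arms, and combines the resulting events.

Section 3 has none of these separate stages. The whole proof is about as long as his concentration argument for a single arm. The quantity $Z_j$ equals $\exp\big(\eta(L-L_j+\Phi_j)\big)$, where $\Phi_j=\eta^{-1}\ln(1/p_j)$ is the usual exponential-weights potential, also used in [5]. Because the update is rational, one line of algebra bounds the expected growth of $Z_j$, handling learning and estimation together. The general idea of reading tail bounds directly from a potential also appears in Luo and Schapire [9].

## References

1. J.-Y. Audibert and S. Bubeck. Regret bounds and minimax policies under partial monitoring. *Journal of Machine Learning Research* 11, 2010.
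2. P. Auer, N. Cesa-Bianchi, Y. Freund and R. E. Schapire. The nonstochastic multiarmed bandit problem. *SIAM Journal on Computing* 32(1), 2002.
3. F. Bacchiocchi, T. Cesari and R. Colomboni. An efficient minimax-optimal algorithm for adversarial $m$-set bandits. arXiv:2608.12231, 2026.
4. S. Bubeck and N. Cesa-Bianchi. Regret analysis of stochastic and nonstochastic multi-armed bandit problems. *Foundations and Trends in Machine Learning* 5(1), 2012. arXiv:1204.5721.
5. V. Dani and T. P. Hayes. How to beat the adaptive multi-armed bandit. arXiv:cs/0602053, 2006.
6. S. Delattre and S. Gaïffas. Nonparametric regression with martingale increment errors. arXiv:1010.6209, 2010.
7. T. Kocák, G. Neu, M. Valko and R. Munos. Efficient learning by implicit exploration in bandit problems with side observations. *NIPS*, 2014.
8. T. Lattimore and C. Szepesvári. *Bandit Algorithms*. Cambridge University Press, 2020.
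9. H. Luo and R. E. Schapire. A drifting-games analysis for online learning and applications to boosting. *NIPS*, 2014. arXiv:1406.1856.
10. G. Neu. Explore no more: Improved high-probability regret bounds for non-stochastic bandits. *NIPS*, 2015. arXiv:1506.03271.
11. I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Annals of Probability* 22(4), 1994.
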